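# The stochastic transport equation with Lévy noise: the sharp range of well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the linear transport equation driven by a pure-jump Lévy noise of $\alpha$-stable type, $\alpha\in(0,2)$, with a bounded $\beta$-Hölder vector field whose divergence is locally integrable. Brzeźniak, Priola, Zhai and Zhu proved pathwise uniqueness of bounded weak solutions for $\frac\alpha4+\beta>1$, and for $\frac\alpha2+\beta>1$ if $\alpha\ge1$ and the divergence has additional integrability. We prove existence and pathwise uniqueness whenever $\alpha+\beta>1$. The condition is sharp: for stable noise and $\beta\in(0,1)$, uniqueness fails in every dimension if $\alpha+\beta\le1$. The proof uses the two-point correlation function in place of a stochastic flow. A Wong–Zakai theorem follows.

## 1 Introduction

This paper concerns the Cauchy problem
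$$\partial_tu(t,x)+b(x)\cdot Du(t,x)+\sum_{i=1}^dD_iu(t-,x)\diamond\frac{dL^i_t}{dt}=0,\qquad u(0,\cdot)=u_0\in L^\infty(\mathbb R^d),\tag{1.1}$$
on $[0,T]\times\mathbb R^d$. Here $L$ is a pure-jump Lévy process with Lévy measure $\nu$, and $\diamond$ is the Marcus integral. The vector field satisfies
$$b\in C^\beta_{\rm b}(\mathbb R^d,\mathbb R^d),\qquad \operatorname{div}b\in L^1_{\rm loc}(\mathbb R^d).\tag{1.2}$$
We allow $\beta\in[0,1)$, where $\beta=0$ means that $b$ is bounded and Borel. The condition on $\operatorname{div}b$ is already needed to define bounded weak solutions. The characteristics of (1.1) solve
$$dX_t=b(X_t)\,dt+dL_t.\tag{1.3}$$

**Earlier work.** Flandoli, Gubinelli and Priola [7] showed that Brownian noise restores uniqueness for transport equations with Hölder drift. Brzeźniak, Priola, Zhai and Zhu [2] developed the theory for jump noise, and theirs is the work closest to ours. For $\frac\alpha2+\beta>1$ they show that (1.3) generates a flow of diffeomorphisms $\phi_t$ and that $u_0\circ\phi_t^{-1}$ solves (1.1). They prove uniqueness in two cases [2, Theorems 1.2 and 1.3]:

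* $\frac\alpha4+\beta>1$, with $L$ rotationally invariant if $\alpha<1$;
* $\alpha\ge1$, $\frac\alpha2+\beta>1$ and $L$ symmetric stable. If $d\ge2$, they also require $\operatorname{div}b\in L^p(\mathbb R^d)$ with $p\ge2$, or with $\alpha<p\le2$ and $\beta>1-\alpha+\frac\alpha p$.

The later paper [18] treats a different model, in which the transport noise is Brownian and the jumps act on the values of the solution.

For Gaussian noise, Wiener chaos gives uniqueness among solutions adapted to the noise itself [14, 16]; see also [6]. This is weaker than pathwise uniqueness, as discussed in [8, Section 4.2]. Pathwise uniqueness without a flow is known for homogeneous incompressible Kraichnan noise with no drift [9].

**The first main result: well-posedness.** Hypothesis 1 in Section 2 asks for a bound on the Blumenthal–Getoor index and a gradient estimate. It is weaker than each of the noise hypotheses of [2], and every non-degenerate $\alpha$-stable process satisfies it. Our weak solutions (Definition 4.1) are the weak$^*$-$L^\infty$-solutions of [2].

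**Theorem 1.1.** *Let $d\ge1$, $\alpha\in(0,2)$, $\beta\in[0,1)$ and*
$$\alpha+\beta>1.\tag{1.4}$$
*Assume Hypothesis 1 and (1.2). For every $u_0\in L^\infty(\mathbb R^d)$, problem (1.1) has a weak solution which is adapted to $L$ and satisfies $\|u_t\|_\infty\le\|u_0\|_\infty$. Pathwise uniqueness holds in every filtration with respect to which $L$ is a Lévy process.*

In particular, the solution $u_0\circ\phi_t^{-1}$ is unique in the whole range in which [2] constructs it. For $\alpha>1$ the drift need not be continuous.

**The second main result: optimality.**

**Theorem 1.2.** *Let $d\ge1$ and $\beta\in(0,1)$, and assume that*
$$\nu(|z|>r)\le Cr^{\beta-1},\qquad 0<r\le1.\tag{1.5}$$
*Then there is a vector field satisfying (1.2) for which (1.1) has, for every $u_0\in L^\infty(\mathbb R^d)$, infinitely many weak solutions adapted to $L$. The same holds for $\beta=0$ if $d\ge2$ and $\nu$ is symmetric.*

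Condition (1.5) follows from Hypothesis 1 when $\alpha+\beta<1$. For stable noise it also holds when $\alpha+\beta=1$. The two theorems therefore give the following.

**Corollary 1.3.** *Let $L$ be a non-degenerate $\alpha$-stable process in $\mathbb R^d$, $\alpha\in(0,2)$, and let $\beta\in(0,1)$. Problem (1.1) is well posed for every $b$ satisfying (1.2) if and only if $\alpha+\beta>1$.*

We also prove convergence of Wong–Zakai approximations under (1.4) (Theorem 6.1), a question raised in the introduction of [2].

**New contributions and the method.** Condition (1.4) is the familiar condition for uniqueness *in law* for (1.3) [13, 17]. In general, uniqueness in law for an SDE with additive noise does not imply pathwise uniqueness; see [11] for Brownian examples. Theorem 1.1 shows that for the transport equation, (1.4) does give pathwise uniqueness.

We prove this by showing that $W_t(x,y)=\mathbb E[u_t(x)u_t(y)]$ vanishes when $u_0=0$. The equation for $W$ is degenerate, because both points receive the same jumps. The duality argument has two main ingredients.

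(i) In the dual equation we make a fraction $\kappa$ of the jumps independent. This restores smoothing. The resulting error is a positive semidefinite kernel of bounded trace, so it is bounded in $L^2$ and tends weakly to zero with $\kappa$.

(ii) The trace bound needs an upper bound on $\operatorname{div}b$. We truncate the divergence and control the cost by an estimate which depends only on the Hölder norm of $b$.

The device in (i) is analogous to the construction of minimal semigroups by Kato [12] and Davies [4]. Our a priori estimates combine the dyadic method used in [3, 15] with freezing of the drift along an ODE, as in [13]. The commutator argument comes from DiPerna and Lions [5]. The drift in Theorem 1.2 is a radial version of the example of Tanaka, Tsuchiya and Watanabe [17].

As in [2], the drift is independent of time, and our proof uses this. For $\beta\le1-\frac\alpha2$ we do not claim that the solution is given by a flow.

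**Plan of the paper.** Section 2 contains preliminaries and Section 3 the a priori estimates. Existence is proved in Section 4, uniqueness in Section 5 and stability in Section 6. Section 7 proves Theorem 1.2. Appendix A shows that uniqueness holds path by path whenever the flow of [2] is available.

## 2 Preliminaries

### 2.1 Notation

We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle f,g\rangle=\int fg$, and $(f\otimes g)(x,y)=f(x)g(y)$. For $\beta\in[0,1)$,
$$\|f\|_{C^\beta}=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}.$$
The open ball of radius $r$ about the origin is $B_r$. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. In any dimension, $\vartheta_\varepsilon$ is a standard nonnegative even mollifier.

Functions on a torus $\mathbb T^N=\mathbb R^N/(\Lambda\mathbb Z)^N$ are identified with periodic functions on $\mathbb R^N$. The Littlewood–Paley blocks $\Delta_j$, $j\ge0$, sum to the identity. They are convolutions with real even Schwartz kernels $\varpi_j$ satisfying
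$$\|\varpi_j\|_1\le C,\qquad\int|y|^\beta|D\varpi_j(y)|\,dy\le C2^{j(1-\beta)}.\tag{2.1}$$
For $j\ge1$, the spectrum of $\Delta_jf$ lies in $\mathcal C_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Bernstein's inequalities [1, Lemma 2.1] state that $\|Df\|_p\le C2^j\|f\|_p$ if $f$ has spectrum in $\{|\xi|\le2^{j+1}\}$, and that $2^j\|f\|_p\le C\|Df\|_p$ if $f$ has spectrum in $\mathcal C_j$.

### 2.2 Hypothesis on the noise

The filtration $(\mathscr F_t)_{t\ge0}$ satisfies the usual conditions, $L$ is adapted, and $L_t-L_s$ is independent of $\mathscr F_s$ for $t>s$. The semigroup of $L$ is $P_tf(x)=\mathbb Ef(x+L_t)$, and its generator is
$$\mathscr Af(x)=\int\big[f(x+z)-f(x)-\mathbf 1_{|z|\le1}\,z\cdot Df(x)\big]\nu(dz).$$
A constant drift in $L$ can be moved into $b$.

**Hypothesis 1.** *The following hold with $\alpha\in(0,2)$.*

**(H)** $\int_{|z|\le1}|z|^\gamma\nu(dz)<\infty$ *for every* $\gamma>\alpha$.

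**(R)** $\|DP_tf\|_\infty\le ct^{-1/\alpha}\|f\|_\infty$ *for all* $t\in(0,1]$ *and* $f\in C_{\rm b}^\infty$.

See [2, Section 2.3] for sufficient conditions. We assume no symmetry and no moments.

### 2.3 Smooth coefficients

Let $Z$ be a Lévy process in $\mathbb R^N$ with generator $\mathscr G$, and let $\mathbf b$ be a smooth vector field on $\mathbb T^N$. Let $X^x$ solve $dX=\mathbf b(X)dt+dZ$ with $X_0=x$, and put $Q_tf(x)=\mathbb Ef(X^x_t)$.

The process $X^x-Z$ solves an ODE. Hence $x\mapsto X_t^x$ is a diffeomorphism of $\mathbb T^N$, its derivatives have deterministic bounds, and
$$\det DX_t^x=\exp\int_0^t\operatorname{div}\mathbf b(X_r^x)\,dr.\tag{2.2}$$
For smooth $V$, $h$ and $F_0$, the equation $\partial_tF=\mathscr GF+\mathbf b\cdot DF+VF+h$ therefore has a unique smooth solution, given by the Feynman–Kac formula.

## 3 Estimates for the Fokker–Planck equation

We keep the setting of Section 2.3. Assume that $Z$ has no Gaussian part and satisfies Hypothesis 1, that (1.4) holds, and that $\|\mathbf b\|_{C^\beta}\le K$. **All constants in this section depend on $\mathbf b$ only through $K$.**

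**Lemma 3.1.** *There are $a>0$ and $j_0$ such that, for $j\ge j_0$, $t_j=a2^{-j\alpha}$ and every $f$ on $\mathbb T^N$ with spectrum in $\mathcal C_j$,*
$$\|Q_{t_j}f\|_\infty\le\tfrac12\|f\|_\infty.$$

*Proof.* Here $P_t$ and $\nu$ refer to $Z$. By Bernstein's inequality and (R), $\|P_tf\|_\infty\le C2^{-j}t^{-1/\alpha}\|f\|_\infty$ for $t\le1$. Fix $a$ so that $\|P_{t_j}f\|_\infty\le\frac14\|f\|_\infty$ for all large $j$.

Choose $\sigma\in(0,1)$ with $\alpha+\beta\sigma>1$, and then $\gamma\in(\alpha,2]$ with $\gamma\sigma<\alpha$. Put $r=2^{-j\sigma}$. Write $Z_t=mt+\tilde Z_t$, where $\tilde Z$ consists of the compensated jumps of size at most $r$ and the uncompensated larger jumps. Let $E=\{\sup_{t\le t_j}|\tilde Z_t|\le r\}$. Kolmogorov's maximal inequality and (H) give
$$\mathbb P(E^c)\le t_j\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)\le Ct_jr^{-\gamma}\longrightarrow0\qquad(j\to\infty).$$

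Let $\dot y=\mathbf b(y)+m$ with $y_0=x$, and set
$$e_t=X_t^x-y_t-\tilde Z_t=\int_0^t\big[\mathbf b(X^x_s)-\mathbf b(y_s)\big]ds.$$
On $E$, as long as $t\le t_j$ and $|e|$ has not exceeded $r$, we have $|e_t|\le Kt_j(2r)^\beta=o(2^{-j})$. For large $j$ this is less than $r$, so by continuity the bound holds up to time $t_j$. Since $\|Df\|_\infty\le C2^j\|f\|_\infty$,
$$\big|Q_{t_j}f(x)-\mathbb Ef(y_{t_j}+\tilde Z_{t_j})\big|\le\big(CK2^jt_j(2r)^\beta+2\mathbb P(E^c)\big)\|f\|_\infty\le\tfrac14\|f\|_\infty$$
for large $j$. The expectation on the left equals $P_{t_j}f(y_{t_j}-mt_j)$, and the lemma follows. ∎

**Proposition 3.2.** *Let $0<s<\alpha$. Let $f$ be smooth on $[0,T]\times\mathbb T^N$, with $\|\Delta_jf_t\|_\infty\le A2^{js}$ for all $j$ and $t$. Then the solution of*
$$\partial_t\rho=\mathscr G\rho+\operatorname{div}(\mathbf b\rho)+f,\qquad\rho_0=0,\tag{3.1}$$
*satisfies $\sup_{t\le T}\|\rho_t\|_\infty\le CA$.*

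*Proof.* The block $\rho^j=\Delta_j\rho$ solves $\partial_t\rho^j=(\mathscr G+\mathbf b\cdot D)\rho^j+h^j$, where
$$h^j(x)=\Delta_jf(x)+\int D\varpi_j(y)\cdot\big(\mathbf b(x-y)-\mathbf b(x)\big)\rho(x-y)\,dy.$$
For $\lambda\ge1$ put $|F|_\lambda=\sup_{t\le T}e^{-\lambda t}\|F_t\|_\infty$. By (2.1),
$$|h^j|_\lambda\le A2^{js}+C2^{j(1-\beta)}|\rho|_\lambda.$$

Duhamel's formula on $[0,t]$ gives $|\rho^j|_\lambda\le\lambda^{-1}|h^j|_\lambda$. For $j\ge j_0$, Duhamel's formula on $[(t-t_j)^+,t]$ and Lemma 3.1 give $|\rho^j|_\lambda\le\frac12|\rho^j|_\lambda+t_j|h^j|_\lambda$. Hence
$$|\rho^j|_\lambda\le C(2^{-j\alpha}\wedge\lambda^{-1})|h^j|_\lambda\qquad\text{for all }j\ge0,$$
with $C$ independent of $\lambda$. Summing over $j$,
$$|\rho|_\lambda\le CA\sum_j2^{j(s-\alpha)}+C|\rho|_\lambda\sum_j2^{j(1-\beta)}(2^{-j\alpha}\wedge\lambda^{-1}).$$
By (1.4), the last sum tends to zero as $\lambda\to\infty$. For large $\lambda$ the second term is absorbed by the left side. ∎

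**Corollary 3.3.** *(i) For all $x$ and $t\le T$,*
$$\mathbb E\exp\int_0^t\operatorname{div}\mathbf b(X_r^x)\,dr\le C.$$
*(ii) Let $0<s<\alpha$. If $h$ is smooth and $\partial_tF=\mathscr GF+\mathbf b\cdot DF+h$ with $F_0=0$, then*
$$\int_0^T\|\Delta_jF_t\|_1\,dt\le C2^{-js}\int_0^T\|h_t\|_1\,dt,\qquad j\ge0.$$

*Proof.* (i) The expectation minus $1$ solves (3.1) with $f=\operatorname{div}\mathbf b$. By (2.1), $\|\Delta_jf\|_\infty\le C2^{j(1-\beta)}$. Apply Proposition 3.2 with $s=1-\beta$.

(ii) Let $H$ be smooth on $[0,T]\times\mathbb T^N$ with $|H|\le1$, and solve
$$-\partial_t\rho=\mathscr G^*\rho-\operatorname{div}(\mathbf b\rho)+\Delta_jH,\qquad\rho_T=0.$$
Proposition 3.2, applied to $(-Z,-\mathbf b)$ with time reversed, gives $|\rho|\le C2^{-js}$. Differentiating $\langle F_t,\rho_t\rangle$ yields
$$\int_0^T\langle\Delta_jF_t,H_t\rangle\,dt=\int_0^T\langle h_t,\rho_t\rangle\,dt.$$
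Now take the supremum over $H$. ∎

## 4 Definition and existence of weak solutions

### 4.1 Definition of solutions

**Definition 4.1.** A *weak solution* of (1.1) is a measurable function $u:[0,T]\times\mathbb R^d\times\Omega\to\mathbb R$ with the following properties.

(i) $\sup_t\|u_t\|_\infty$ is almost surely bounded by a deterministic constant.

(ii) $\langle u_t,\varphi\rangle$ is adapted for every $\varphi\in C_c^\infty(\mathbb R^d)$.

(iii) Almost surely, $v_t=u_t(\cdot+L_t)$ satisfies, for all $t\le T$ and $\varphi\in C_c^\infty(\mathbb R^d)$,
$$\langle v_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big\langle v_s,\operatorname{div}\big(b(\cdot+L_s)\varphi\big)\big\rangle\,ds.\tag{4.1}$$

*Pathwise uniqueness* means that two weak solutions with the same noise and datum almost surely agree in $L^\infty$ for all $t$.

This is the notion of solution used in [2]. Indeed, by [2, Theorem D.1], a process satisfying (i), with adapted càdlàg pairings $\langle u_t,\theta\rangle$, solves (1.1) in the Marcus sense if and only if, for each $\theta\in C_c^\infty$, almost surely for all $t$,
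$$\langle u_t,\theta\rangle=\langle u_0,\theta(\cdot+L_t)\rangle+\int_0^t\big\langle u_s,\operatorname{div}\big(b\,\theta(\cdot+L_t-L_s)\big)\big\rangle\,ds.$$
By separability the null set can be chosen independent of $\theta$. The substitution $\theta=\varphi(\cdot-L_t)$ then shows that this identity is equivalent to (4.1). Moreover, (4.1) makes $v$ weakly$^*$ continuous, so $u$ is weakly$^*$ càdlàg.

### 4.2 Existence of weak solutions

The potential $V_n$ below is needed only in Section 7.

**Lemma 4.2.** *Let $b_n$ and $V_n\ge0$ be of class $C_{\rm b}^\infty$, with $b_n\to b$, $\operatorname{div}b_n\to\operatorname{div}b$ and $V_n\to0$ in $L^1_{\rm loc}$. Let $\phi^n_{s,t}$ be the flow of (1.3) with drift $b_n$, and set*
$$u^n_t(x)=u_0\big((\phi^n_{0,t})^{-1}x\big)\exp\Big(-\int_0^tV_n\big((\phi^n_{s,t})^{-1}x\big)\,ds\Big).\tag{4.2}$$
*Then a subsequence converges weakly$^*$ in $L^\infty((0,T)\times\mathbb R^d\times\Omega)$ to a weak solution $u$ of (1.1). It is adapted to $L$ and satisfies $\|u_t\|_\infty\le\|u_0\|_\infty$.*

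*Proof.* The function $v^n_t=u^n_t(\cdot+L_t)$ is bounded by $\|u_0\|_\infty$. It satisfies (4.1) with drift $b_n$ and the additional term $-\int_0^t\langle v^n_s,V_n(\cdot+L_s)\varphi\rangle ds$. Pass to a subsequence with a weak$^*$ limit $\bar v$. Let $\ell_t(\varphi)$ be the right side of (4.1) with $\bar v$ in place of $v$.

Fix $t$ and $\varphi$. For every $R$, $\langle v^n_t,\varphi\rangle\to\ell_t(\varphi)$ weakly in $L^2$ on the event $\{\sup_{s\le T}|L_s|\le R\}$. By the uniform bound, the convergence holds weakly in $L^2(\Omega)$. Thus $\ell_t(\varphi)$ is measurable with respect to the completion of $\sigma(L_s:s\le t)$, and
$$|\ell_t(\varphi)|\le\|u_0\|_\infty\|\varphi\|_1\quad\text{a.s.}$$
Also $\ell_t(\varphi)=\langle\bar v_t,\varphi\rangle$ for almost every $(t,\omega)$.

By continuity in $(t,\varphi)$ and separability, the bound holds for all $(t,\varphi)$ outside one null set. Hence $\ell_t=\langle v_t,\cdot\rangle$ for some $v_t$ with $\|v_t\|_\infty\le\|u_0\|_\infty$. A jointly measurable representative is $v_t(x)=\limsup_k\ell_t(\vartheta_{1/k}(x-\cdot))$. Since $v=\bar v$ almost everywhere, $u_t=v_t(\cdot-L_t)$ has the stated properties. ∎

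Taking $b_n=\vartheta_{1/n}*b$ and $V_n=0$ proves the existence part of Theorem 1.1. Neither (1.4) nor Hypothesis 1 is needed for this.

## 5 Uniqueness of weak solutions

Throughout this section we assume Hypothesis 1 and (1.4).

### 5.1 The two-point equation

Let $b\in C^\beta_{\rm b}$ be a vector field on a torus $\mathbb T^d$ with $G:=\operatorname{div}b\in L^1(\mathbb T^d)$. Put $\mathbf b(x,y)=(b(x),b(y))$. Let $\mathscr A_0$ be the generator of the process $(L,L)$ in $\mathbb R^{2d}$. Then $\mathscr A_0=\mathscr A_x+\mathscr A_y+\Gamma$, where
$$\Gamma F(x,y)=\int\big[F(x+z,y+z)-F(x+z,y)-F(x,y+z)+F(x,y)\big]\nu(dz).$$
The next proposition is a uniqueness statement for bounded solutions of the two-point equation. The error $\eta$ will account for localization.

**Proposition 5.1.** *Let $W\in L^\infty((0,T)\times\mathbb T^{2d})$ and $\eta\ge0$. Suppose that*
$$\Big|\int_0^T\big\langle W_t,\ \partial_tH_t+\mathscr A_0H_t+\operatorname{div}(\mathbf bH_t)\big\rangle\,dt\Big|\le\eta\sup_{t\le T}\|H_t\|_1\tag{5.1}$$
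*for all smooth $H$ on $[0,T]\times\mathbb T^{2d}$ with $H_T=0$. Then, for every smooth $\theta\ge0$ on $\mathbb T^d$,*
$$\Big|\int_0^T\langle W_t,\theta\otimes\theta\rangle\,dt\Big|\le\eta T\|\theta\|_1^2.$$

*Proof.* We use four parameters and take limits in the order $\varepsilon\to0$, $\delta\to0$, $\kappa\to0$, $M\to\infty$.

**Step 1: the dual problem.** Fix $M>0$ and $\kappa,\varepsilon\in(0,1)$. Set
$$b^\varepsilon=\vartheta_\varepsilon*b,\qquad g^\varepsilon=\vartheta_\varepsilon*(G\wedge M),\qquad k(x,y)=(G(x)-M)^++(G(y)-M)^+.$$
Let $\mathbf b^\varepsilon$ and $k^\varepsilon$ be the mollifications of $\mathbf b$ and $k$ by $\vartheta_\varepsilon\otimes\vartheta_\varepsilon$. Then
$$g^\varepsilon\le M,\qquad g^\varepsilon\le\operatorname{div}b^\varepsilon,\qquad g^\varepsilon(x)+g^\varepsilon(y)=\operatorname{div}\mathbf b^\varepsilon-k^\varepsilon.\tag{5.2}$$

Let $L^{(0)},L^{(1)},L^{(2)}$ be independent copies of $L$, and put
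$$Z^i_t=L^{(0)}_{(1-\kappa)t}+L^{(i)}_{\kappa t},\qquad i=1,2.$$
Each $Z^i$ has the law of $L$. The pair $Z=(Z^1,Z^2)$ has generator
$$(1-\kappa)\mathscr A_0+\kappa(\mathscr A_x+\mathscr A_y)=\mathscr A_0-\kappa\Gamma.$$
It satisfies (H). Conditioning on two of the three copies shows that it satisfies (R) with a constant $C\kappa^{-1/\alpha}$.

Let $X^{i,x}$ solve $dX=b^\varepsilon(X)dt+dZ^i$ with $X_0=x$. Define
$$\xi^i_t(x)=\theta(X^{i,x}_t)\exp\int_0^tg^\varepsilon(X^{i,x}_r)\,dr,\qquad\Phi_t(x,y)=\mathbb E\big[\xi^1_t(x)\xi^2_t(y)\big].$$
By the Feynman–Kac formula, $\Phi_0=\theta\otimes\theta$ and
$$\partial_t\Phi=(\mathscr A_0-\kappa\Gamma)\Phi+\mathbf b^\varepsilon\cdot D\Phi+\big(g^\varepsilon(x)+g^\varepsilon(y)\big)\Phi.\tag{5.3}$$
Set $\Psi^\varepsilon_t=\int_0^{T-t}\Phi_r\,dr$. Since the coefficients do not depend on time,
$$\partial_t\Psi^\varepsilon+\mathscr A_0\Psi^\varepsilon+\operatorname{div}(\mathbf b^\varepsilon\Psi^\varepsilon)=-\theta\otimes\theta+\kappa\Gamma\Psi^\varepsilon+k^\varepsilon\Psi^\varepsilon,\qquad\Psi^\varepsilon_T=0.\tag{5.4}$$

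By (5.2) and (2.2), $\int\xi^i_t(x)\,dx\le\|\theta\|_1$ almost surely. By (5.2) and Corollary 3.3(i), applied on $\mathbb T^d$ with the noise $L$, we have $\mathbb E\xi^i_t(x)\le C\|\theta\|_\infty$. Consequently,
$$0\le\Psi^\varepsilon\le Te^{2MT}\|\theta\|_\infty^2,\qquad\|\Psi^\varepsilon_t\|_1\le T\|\theta\|_1^2,\tag{5.5}$$
$$\int\Psi^\varepsilon_t(x,y)\,dy\le C_0,\qquad\int\Psi^\varepsilon_t(x,y)\,dx\le C_0.\tag{5.6}$$
The constant $C_0$ is independent of $\varepsilon$, $\kappa$ and $M$.

**Step 2: an $L^2$ bound for $\kappa\Gamma\Psi^\varepsilon$.** Given $L^{(0)}$, the fields $\xi^1$ and $\xi^2$ are independent and have the same law. With $R_t(x)=\mathbb E[\xi^1_t(x)\mid L^{(0)}]$, we get $\Phi_t=\mathbb E[R_t\otimes R_t]$, and therefore
$$\Gamma\Phi_t(x,y)=\int\mathbb E\big[(R_t(x+z)-R_t(x))(R_t(y+z)-R_t(y))\big]\nu(dz).$$
The Cauchy–Schwarz inequality gives $|\Gamma\Phi_t(x,y)|^2\le\Gamma\Phi_t(x,x)\,\Gamma\Phi_t(y,y)$. Hence
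$$\|\Gamma\Phi_t\|_2\le\int\Gamma\Phi_t(x,x)\,dx.$$

Restrict (5.3) to the diagonal. The function $q_t(x)=\Phi_t(x,x)\ge0$ satisfies
$$\partial_tq=\mathscr Aq+b^\varepsilon\cdot Dq+2g^\varepsilon q-\kappa\,\Gamma\Phi_t(x,x).$$
Integrating in $x$ and using (5.2),
$$\frac d{dt}\int q_t+\kappa\|\Gamma\Phi_t\|_2\le\int(2g^\varepsilon-\operatorname{div}b^\varepsilon)\,q_t\le M\int q_t.$$
Multiplying by $e^{-Mt}$ and integrating in time, we obtain
$$\sup_{t\le T}\|\kappa\Gamma\Psi^\varepsilon_t\|_2\le\kappa\int_0^T\|\Gamma\Phi_r\|_2\,dr\le e^{MT}\|\theta\|_2^2.\tag{5.7}$$

**Step 3: the limit $\varepsilon\to0$.** Along a sequence $\varepsilon\to0$, we have $\Psi^\varepsilon\to\Psi$ weakly$^*$ in $L^\infty$ and $\kappa\Gamma\Psi^\varepsilon\to S^\kappa$ weakly in $L^2$, both on $(0,T)\times\mathbb T^{2d}$. The limits inherit (5.5)–(5.7) almost everywhere, and $S^\kappa=\kappa\Gamma\Psi$ in distributions.

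Apply Corollary 3.3(ii), with the noise $Z$, to $F_t=\Psi^\varepsilon_{T-t}$. The source is $\theta\otimes\theta+(g^\varepsilon(x)+g^\varepsilon(y))F$. It is bounded in $L^1$ uniformly in $\varepsilon$, by (5.5) and $\|g^\varepsilon\|_1\le\|G\|_1$. By lower semicontinuity,
$$\int_0^T\|\Delta_j\Psi_t\|_1\,dt\le C(s,\kappa,M)\,2^{-js},\qquad0<s<\alpha.\tag{5.8}$$

Now take $H=\vartheta_\delta*\Psi^\varepsilon$ in (5.1), with convolution in $(x,y)$, and use (5.4). Since $\mathbf b^\varepsilon\to\mathbf b$ and $k^\varepsilon\to k$ in $L^1$, we can let $\varepsilon\to0$ at fixed $\delta$. This gives
$$\Big|\int_0^T\big\langle W,\ \vartheta_\delta*(-\theta\otimes\theta+S^\kappa+k\Psi)+r_\delta\big\rangle\,dt\Big|\le\eta T\|\theta\|_1^2,\tag{5.9}$$
where
$$r_\delta=\operatorname{div}\big(\mathbf b\,(\vartheta_\delta*\Psi)\big)-\vartheta_\delta*\operatorname{div}(\mathbf b\Psi).$$

**Step 4: $r_\delta\to0$ in $L^1((0,T)\times\mathbb T^{2d})$.** If $\alpha>1$, then (5.8) gives $D\Psi\in L^1$. As $\Psi$ and $\mathbf b$ are bounded, both terms of $r_\delta$ converge in $L^1$ to $\mathbf b\cdot D\Psi+\Psi\operatorname{div}\mathbf b$.

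If $\alpha\le1$, choose $s\in(1-\beta,\alpha)$. By (5.8) and Bernstein's inequality,
$$\int_0^T\|\Psi_t(\cdot-a)-\Psi_t\|_1\,dt\le C\sum_j(1\wedge2^j|a|)\,2^{-js}\le C|a|^s.$$
For $w\in\mathbb T^{2d}$ we have
$$\begin{aligned}r_\delta(w)={}&(\vartheta_\delta*\Psi)(w)\operatorname{div}\mathbf b(w)-\Psi(w)\,(\vartheta_\delta*\operatorname{div}\mathbf b)(w)\\&+\int D\vartheta_\delta(a)\cdot\big(\mathbf b(w)-\mathbf b(w-a)\big)\big(\Psi(w-a)-\Psi(w)\big)\,da.\end{aligned}$$
The first line tends to zero in $L^1$, because $\Psi\in L^\infty$ and $\operatorname{div}\mathbf b\in L^1$. The second line has $L^1$ norm at most $C\delta^{\beta+s-1}$, which also tends to zero.

**Step 5: conclusion.** Let $\delta\to0$ in (5.9) and use (5.6) for the term $k\Psi$:
$$\Big|\int_0^T\langle W_t,\theta\otimes\theta\rangle dt\Big|\le\eta T\|\theta\|_1^2+\Big|\int_0^T\langle W_t,S^\kappa_t\rangle dt\Big|+2TC_0\|W\|_\infty\|(G-M)^+\|_1.$$

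Keep $M$ fixed and let $\kappa\to0$. The function $\Psi$ depends on $\kappa$, but it is bounded in $L^1$ by (5.5). Hence $S^\kappa=\kappa\Gamma\Psi\to0$ in distributions. By (5.7), $S^\kappa$ is bounded in $L^2$, so it tends to zero weakly in $L^2$. Since $W\in L^2$, the middle term vanishes in the limit.

Finally, the last term tends to zero as $M\to\infty$, because $G\in L^1$. ∎

### 5.2 Uniqueness for the SPDE

*Proof of the uniqueness part of Theorem 1.1.* By linearity it suffices to consider a weak solution with $u_0=0$ and $|u|\le1$. Put $v_t=u_t(\cdot+L_t)$.

**Step 1: localization.** For $R>1$ set
$$\chi=\zeta(\cdot/R),\qquad\tau=\inf\{t\ge0:|L_t|>R\},\qquad\mathbb T^d=\mathbb R^d/(16R\,\mathbb Z)^d.$$
Let $\tilde b$, $U_t$ and $F_t$ be the periodizations of
$$\zeta\big(\tfrac{\cdot}{3R}\big)\,b,\qquad\chi(\cdot-L_t)\,u_t,\qquad u_t\,b\cdot D\chi(\cdot-L_t),$$
respectively. Then $\tilde b\in C^\beta_{\rm b}$, $\operatorname{div}\tilde b\in L^1(\mathbb T^d)$, $|U|\le1$ and $|F|\le C/R$, with $C$ independent of $R$. For $t<\tau$, the support of $\chi(\cdot-L_t)$ lies in $B_{3R}$, where $\tilde b=b$. Put $\mathbf b(x,y)=(\tilde b(x),\tilde b(y))$.

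**Step 2: the equation for the correlation function.** For a character $e_\xi(x)=e^{i\xi\cdot x}$ of $\mathbb T^d$, let
$$a_\xi(t)=\langle v_t,\chi e_\xi\rangle=e^{-i\xi\cdot L_t}\langle U_t,e_\xi\rangle,$$
where the last pairing is on $\mathbb T^d$. The process $a_\xi$ is bounded, adapted and continuous, and $a_\xi(0)=0$. By (4.1) it is Lipschitz on $[0,T\wedge\tau]$, with
$$\dot a_\xi(t)=e^{-i\xi\cdot L_t}\big[\langle U_t,\operatorname{div}(\tilde be_\xi)\rangle+\langle F_t,e_\xi\rangle\big].$$

Take $H_t=f(t)\,e_\xi\otimes e_{\xi'}$ with $f$ smooth. Then
$$\langle U_t\otimes U_t,H_t\rangle=e^{i(\xi+\xi')\cdot L_t}f(t)a_\xi(t)a_{\xi'}(t).$$
Let $\psi$ be the symbol of $L$, so that $\mathscr Ae_\xi=-\psi(\xi)e_\xi$. Then $\mathscr A_0H=-\psi(\xi+\xi')H$, and
$$e^{i(\xi+\xi')\cdot L_t}+\psi(\xi+\xi')\int_0^te^{i(\xi+\xi')\cdot L_s}ds$$
is a bounded $(\mathscr F_t)$-martingale on $[0,T]$. Integration by parts and optional stopping give
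$$\begin{aligned}\mathbb E\langle U_{T\wedge\tau}\otimes U_{T\wedge\tau},H_{T\wedge\tau}\rangle={}&\mathbb E\int_0^{T\wedge\tau}\big\langle U_t\otimes U_t,\ \partial_tH_t+\mathscr A_0H_t+\operatorname{div}(\mathbf bH_t)\big\rangle\,dt\\&+\mathbb E\int_0^{T\wedge\tau}\langle F_t\otimes U_t+U_t\otimes F_t,\ H_t\rangle\,dt.\end{aligned}$$
By Fourier expansion this identity holds for every smooth $H$.

If $H_T=0$, the left side is at most $\mathbb P(\tau<T)\sup_t\|H_t\|_1$ in absolute value. Thus (5.1) holds with
$$W_t=\mathbb E\big[\mathbf 1_{t<\tau}\,U_t\otimes U_t\big],\qquad\eta=\eta_R=\mathbb P(\tau<T)+\frac{2CT}R.$$

**Step 3: removing the localization.** Let $0\le\theta\in C_c^\infty(\mathbb R^d)$, and take $R$ so large that $\operatorname{supp}\theta\subset B_R$. Proposition 5.1 gives
$$\mathbb E\int_0^{T\wedge\tau}\langle u_t,\chi(\cdot-L_t)\theta\rangle^2\,dt\le\eta_RT\|\theta\|_1^2.$$
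As $R\to\infty$ we have $\eta_R\to0$, so Fatou's lemma yields $\mathbb E\int_0^T\langle u_t,\theta\rangle^2dt=0$. Using a countable family of such $\theta$ with dense span in $L^1$, we find that $u=0$ almost everywhere. Since $v$ is weakly$^*$ continuous, almost surely $u_t=0$ for every $t$. ∎

## 6 Stability and Wong–Zakai approximation

**Theorem 6.1.** *Under the assumptions of Theorem 1.1, let $u$ be the solution and put $v_t=u_t(\cdot+L_t)$. Assume that:*

*(a) $b_n\to b$ and $\operatorname{div}b_n\to\operatorname{div}b$ in $L^1_{\rm loc}$, and $u_0^n\to u_0$ weakly$^*$ in $L^\infty$;*

*(b) $L^n$ are càdlàg processes such that, almost surely, $\sup_n\sup_{t\le T}|L^n_t|<\infty$ and $L^n_t\to L_t$ for almost every $t$;*

*(c) $v^n$ almost surely solves (4.1) with the data $(b_n,L^n,u_0^n)$, and the $v^n$ are bounded by one deterministic constant;*

*(d) $\langle v^n_t,\varphi\rangle$ is $\mathscr F_{t+\varepsilon_n}$-measurable for all $t$ and $\varphi$, where $\varepsilon_n\to0$.*

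*Then $\sup_{t\le T}|\langle v^n_t-v_t,\varphi\rangle|\to0$ in probability for every $\varphi\in L^1(\mathbb R^d)$.*

For example, let $L^n$ be the polygonal interpolation of $L$ with mesh $1/n$. Then $u^n_t=v^n_t(\cdot-L^n_t)$ solves $\partial_tu^n+(b_n+\dot L^n)\cdot Du^n=0$. The theorem gives $\langle u^n_t,\varphi\rangle\to\langle u_t,\varphi\rangle$ in probability for each $t$.

*Proof.* We follow the method of Gyöngy and Krylov [10]. The differences $w^n=v^n-v$ are random elements of $C([0,T];\mathbb K)$, where $\mathbb K$ is a closed ball of $L^\infty$ with its compact metrizable weak$^*$ topology.

For $\varphi\in C_c^\infty$, the Lipschitz constants of $t\mapsto\langle w^n_t,\varphi\rangle$ are bounded, uniformly in $n$, by a finite random variable. By the Arzelà–Ascoli theorem, the laws of $(w^n,L)$ are tight on $C([0,T];\mathbb K)\times D([0,\infty);\mathbb R^d)$. Let $(w,\ell)$ be a subsequential limit in law.

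For fixed $t$ and $\varphi$, the functional
$$(w,\ell)\mapsto\langle w_t,\varphi\rangle-\int_0^t\big\langle w_s,\operatorname{div}(b(\cdot+\ell_s)\varphi)\big\rangle\,ds$$
is continuous. Indeed, Skorokhod convergence implies locally bounded almost everywhere convergence, and translations are continuous in $L^1_{\rm loc}$. By (a)–(c), its value at $(w^n,L)$ tends to zero almost surely. So $w$ almost surely solves (4.1) along $\ell$ with zero datum.

Let $s<s'$. By (d), for large $n$ the family $(w^n_r,L_r)_{r\le s}$ is independent of $(L_t-L_{s'})_{t\ge s'}$. This passes to the limit, since $L$ has no fixed jump times. Letting $s'\downarrow s$, we see that $\ell$ is a Lévy process for the filtration generated by $(w,\ell)$, and hence for its usual augmentation.

Theorem 1.1 now gives $w=0$. Thus $w^n\to0$ in law, and therefore in probability. ∎

## 7 Non-uniqueness

We construct a drift that carries backward characteristics to the origin. A potential which disappears in the limit can then still kill them there.

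*Proof of Theorem 1.2.* Put $\gamma=1-\beta$ and $p=\gamma/2$. In all cases covered by the theorem, $\gamma<d$. By (1.5), for $0<r\le1$ and $q>\gamma$,
$$\int_{|z|\le r}|z|^q\nu(dz)\le Cr^{q-\gamma},\qquad\int_{|z|>r}(|z|^p\wedge1)\,\nu(dz)\le Cr^{p-\gamma}.\tag{7.1}$$
Let $m=\int_{|z|\le1}z\,\nu(dz)$ if $\gamma<1$, and $m=0$ if $\gamma=1$.

**Step 1: the drift.** Let $r_n(x)=(|x|^2+n^{-2})^{1/2}$. With a constant $A>0$ to be chosen, define
$$b=m+A\zeta\,\frac x{|x|^\gamma},\qquad b_n=m+A\zeta\,\frac x{r_n^\gamma},\qquad V_n=Ap\,\zeta\,\frac{n^{-2}}{r_n^{2+\gamma}},$$
and $b(0)=m$. The map $x|x|^{-\gamma}$ is homogeneous of degree $\beta$ and smooth away from the origin, so $b\in C^\beta_{\rm b}$.

The functions $|Db_n|$ and $V_n$ are dominated by the integrable function $CA|x|^{-\gamma}\mathbf 1_{B_2}$. By dominated convergence, $b_n\to b$ in $W^{1,1}_{\rm loc}$ and $V_n\to0$ in $L^1$. Thus (1.2) holds. Lemma 4.2 with $u_0=1$ produces a weak solution $\bar u$, adapted to $L$, as a limit of the functions $u^n$ in (4.2). We show that $\bar u\not\equiv1$.

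Fix $t\in(0,T]$ and $|x|<1$. The reversed process $(L_t-L_{(t-s)-})_{s\le t}$ has the law of $(L_s)_{s\le t}$. Hence
$$\mathbb Eu^n_t(x)=\mathbb E\,\mathcal E_t,\qquad\mathcal E_s=\exp\Big(-\int_0^sV_n(Y_r)\,dr\Big),$$
where $dY=-b_n(Y)ds-dL$ and $Y_0=x$. The generator of $Y$ is $\mathscr J-(b_n-m)\cdot D$, with
$$\mathscr Jf(y)=\int[f(y-z)-f(y)]\,\nu(dz).$$
If $\gamma=1$, the integral is a principal value.

**Step 2: a Lyapunov function.** Fix a smooth, bounded, nondecreasing function $h$ on $(0,\infty)$ with $h(r)=r^p$ for $r\le3$. Put $F_n=h(r_n)$. Let $|y|\le1$ and $r=r_n(y)\le\sqrt2$.

For $|z|\le r/2$ we have
$$|F_n(y-z)-F_n(y)|\le Cr^{p-1}|z|,\qquad|F_n(y+z)+F_n(y-z)-2F_n(y)|\le Cr^{p-2}|z|^2.$$
We use the first bound if $\gamma<1$, and the second, with the symmetry of $\nu$, if $\gamma=1$. For $|z|>r/2$ we have $|F_n(y-z)-F_n(y)|\le C(|z|^p\wedge1)$. By (7.1),
$$\mathscr JF_n(y)\le C_1r^{p-\gamma},$$
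with $C_1$ independent of $n$ and $A$. On the other hand,
$$(b_n-m)\cdot DF_n+V_nF_n=Ap\,r^{p-2-\gamma}\big(|y|^2+n^{-2}\big)=Ap\,r^{p-\gamma}.$$
Choose $A=(C_1+2)/p$. Since $r^{p-\gamma}\ge\frac12$,
$$\mathscr JF_n-(b_n-m)\cdot DF_n-V_nF_n\le-1\qquad\text{on }B_1.$$

**Step 3: conclusion.** Let $\sigma$ be the exit time of $Y$ from $B_1$. Dynkin's formula gives
$$\mathbb E\Big[\mathcal E_{t\wedge\sigma}F_n(Y_{t\wedge\sigma})+\int_0^{t\wedge\sigma}\mathcal E_s\,ds\Big]\le F_n(x).$$
The process $\mathcal E$ is nonincreasing. If $\sigma\le t$, then $F_n(Y_\sigma)\ge1$, so the first term is at least $\mathcal E_t$. If $\sigma>t$, the second term is at least $t\mathcal E_t$. Hence $(t\wedge1)\,\mathbb Eu^n_t(x)\le r_n(x)^p$, and in the limit
$$\mathbb E\bar u_t(x)\le\frac{|x|^p}{t\wedge1}\qquad\text{for almost every }(t,x)\in(0,T)\times B_1.$$

The constant $1$ is also a weak solution with datum $1$. Therefore $1-\bar u$ is a nonzero weak solution with zero datum, adapted to $L$. Its multiples can be added to the solution that Lemma 4.2 provides for any $u_0$. ∎

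## Appendix A. Path-by-path uniqueness in the presence of a flow

For $\frac\alpha2+\beta>1$ and the noises considered in [2], equation (1.3) almost surely has the following property [2, Theorem 1.6 and Section 3.3].

**(F)** Its solutions form a family $\phi_t$ of $C^1$-diffeomorphisms of $\mathbb R^d$, with $D\phi_t$ and $D\phi_t^{-1}$ locally bounded uniformly in $t\le T$.

In that range, uniqueness does not require adaptedness.

**Proposition A.1.** *Assume (1.2) with $\beta>0$, and fix a path of $L$ for which (F) holds. Then (4.1) has at most one bounded solution along this path.*

*Proof.* Let $v$ be a bounded solution with zero datum, and put $\psi_t=\phi_t-L_t$. The map $(t,x)\mapsto(t,\psi_t(x))$ is locally bi-Lipschitz. For $\varphi\in C_c^\infty$, the function $\rho_t=\varphi\circ\psi_t^{-1}$ is therefore Lipschitz with compact support, and $\partial_t\rho+b(\cdot+L_t)\cdot D\rho=0$ almost everywhere. By mollification, $\rho$ is an admissible test function, so
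$$\langle v_t,\rho_t\rangle=\int_0^t\big\langle v_s,\rho_s\operatorname{div}b(\cdot+L_s)\big\rangle\,ds.$$
Set $w_t=(v_t\circ\psi_t)\,|\det D\psi_t|$. Changing variables and using that $\varphi$ is arbitrary, we get
$$w_t(x)=\int_0^t(\operatorname{div}b)(\phi_s(x))\,w_s(x)\,ds\qquad\text{for almost every }(t,x).$$
By (F) and Fubini's theorem, $s\mapsto(\operatorname{div}b)(\phi_s(x))$ is integrable for almost every $x$. Gronwall's lemma gives $w=0$, and hence $v=0$. ∎

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] Z. Brzeźniak, E. Priola, J. Zhai, J. Zhu, Stochastic transport equation with Lévy noise, arXiv:2512.17727.

[3] Z.-Q. Chen, X. Zhang, G. Zhao, Well-posedness of supercritical SDE driven by Lévy processes with irregular drifts, arXiv:1709.04632.

[4] E. B. Davies, Quantum dynamical semigroups and the neutron diffusion equation, *Rep. Math. Phys.* 11 (1977).

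[5] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[6] E. Fedrizzi, W. Neves, C. Olivera, On a class of stochastic transport equations for $L^2_{\rm loc}$ vector fields, arXiv:1410.6631.

[7] F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010).

[8] L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one, arXiv:1902.06960.

[9] L. Galeati, D. Luo, Weak well-posedness by transport noise for a class of 2D fluid dynamics equations, arXiv:2305.08761.

[10] I. Gyöngy, N. Krylov, Existence of strong solutions for Itô's stochastic equations via approximations, *Probab. Theory Related Fields* 105 (1996).

[11] E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

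[12] T. Kato, On the semi-groups generated by Kolmogoroff's differential equations, *J. Math. Soc. Japan* 6 (1954).

[13] A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise, arXiv:1511.00106.

[14] Y. Le Jan, O. Raimond, Integration of Brownian vector fields, *Ann. Probab.* 30 (2002).

[15] Y. Li, G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case, arXiv:2608.09051.

[16] M. Maurelli, Wiener chaos and uniqueness for stochastic transport equation, *C. R. Math. Acad. Sci. Paris* 349 (2011).

[17] H. Tanaka, M. Tsuchiya, S. Watanabe, Perturbation of drift-type for Lévy processes, *J. Math. Kyoto Univ.* 14 (1974).

[18] M. Zhang, Regularity preservation for jump-type stochastic transport equations with singular drift, arXiv:2608.18688.
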